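\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[itemize]{leftmargin=20pt}
\usepackage[colorlinks]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\DeclarePairedDelimiter{\nrm}{\lVert}{\rVert}
\newcommand{\nrms}[1]{\Bigl\|#1\Bigr\|}
\DeclareMathOperator{\UMD}{UMD}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\prodj}{\prod_{j=1}^m}
\newcommand{\sumj}{\sum_{j=1}^m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of vector-valued extrapolation]{A short proof of vector-valued multilinear limited range extrapolation}
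\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Lorist and Nieraeth extends multilinear operators that satisfy limited range weighted estimates to Bochner spaces with values in quasi-Banach function spaces satisfying a rescaled $\UMD$ condition. We derive it from the weighted bound for the lattice maximal operator, using one separation lemma, Rubio de Francia iteration and H\"older's inequality. The proof needs no self-improvement of weights or of spaces, no interpolation, no duality theorem for product spaces and no scalar extrapolation theorem.
\end{abstract}

\keywords{Extrapolation, multilinear operator, limited range, UMD, Banach function space, Hahn--Banach theorem}
\subjclass[2020]{Primary: 42B25; Secondary: 46E30, 46E40}

\maketitle

\section{Introduction}

Rubio de Francia's extrapolation theorem \cite{Ru82} turns weighted estimates at one exponent into estimates at every exponent. If
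\[
\nrm{Tf}_{L^p(w)}\leq C\,\nrm{f}_{L^p(w)},\qquad w\in A_p,
\]
holds for a single $p\in(1,\infty)$, then it holds for each such $p$. A multilinear version is due to Grafakos and Martell \cite{GM04}, and a version for exponents in a limited range $(r,s)$ to Auscher and Martell \cite{AM07}. Cruz-Uribe and Martell \cite{CM18} proved a theorem that contains both.

The same hypothesis controls functions with values in a Banach function space. Rubio de Francia \cite{Ru86} extended $T$ to $L^p(\R^d;X)$ for every Banach function space $X$ with the $\UMD$ property, and Amenta, Lorist and Veraar \cite{ALV19} treated ranges of the form $(r,\infty)$. The general case was settled by Lorist and Nieraeth \cite[Theorem 1.1]{LN19}.

\bigskip

The purpose of this note is to give a short proof of their theorem. We write $r_j,s_j$ for their $p_j^-,p_j^+$, and we recall the class $\UMD_{r,s}$ in Section \ref{sec:UMD}.

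\begin{theorem}[Lorist--Nieraeth]\label{thm:main}
Let $m\in\N$ and $0<r_j<p_j<s_j\leq\infty$ for $j=1,\ldots,m$. Let $T$ be an operator on $m$-tuples of functions on $\R^d$ that is $m$-linear, or $m$-sublinear with nonnegative values. Suppose that
\begin{equation}\label{eq:hyp}
\nrm{T(f_1,\ldots,f_m)}_{L^p(w^p)}\leq C\prodj\nrm{f_j}_{L^{p_j}(w_j^{p_j})}
\end{equation}
whenever $w_j^{p_j}\in A_{p_j/r_j}\cap RH_{(s_j/p_j)'}$ and $f_j\in L^{p_j}(w_j^{p_j})$. Here $w=\prod_jw_j$, $\frac1p=\sum_j\frac1{p_j}$, and $C$ is determined by the characteristics of the weights.

Take quasi-Banach function spaces $X_j\in\UMD_{r_j,s_j}$ over a $\sigma$-finite measure space $(S,\mu)$ and put $X=X_1\cdots X_m$. Suppose that the formula
\[
\widetilde T(f_1,\ldots,f_m)(x,y):=T\bigl(f_1(\cdot,y),\ldots,f_m(\cdot,y)\bigr)(x),\qquad (x,y)\in\R^d\times S,
\]
defines a strongly measurable function $\R^d\to X$ whenever the $f_j\colon\R^d\to X_j$ are simple.

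Then, for any $q_j\in(r_j,s_j)$ and any $w_j^{q_j}\in A_{q_j/r_j}\cap RH_{(s_j/q_j)'}$, the operator $\widetilde T$ has a continuous extension to all $f_j\in L^{q_j}(w_j^{q_j};X_j)$, and
\begin{equation}\label{eq:goal}
\nrm{\widetilde T(f_1,\ldots,f_m)}_{L^q(w^q;X)}\leq C'\prodj\nrm{f_j}_{L^{q_j}(w_j^{q_j};X_j)},
\end{equation}
where $w=\prod_jw_j$ and $\frac1q=\sum_j\frac1{q_j}$. The constant $C'$ depends on the weights only through their characteristics.
\end{theorem}

\begin{remark}~
\begin{itemize}
\item Following the convention of \cite[Section 2.1]{LN19}, we take $C$ to be a non-decreasing function of the characteristics. Section \ref{sec:dependence} shows that no assumption on the way $C$ depends on the weights is needed.
\item When $S$ is a single point, the argument reproves the scalar theorem of \cite{CM18} for $p_j\in(r_j,s_j)$.
\end{itemize}
\end{remark}

The proof in \cite{LN19} first reaches special exponents $q_j$. For this it extends Rubio de Francia's self-improvement theorem for $\UMD$ function spaces to the class $\UMD_{r,s}$, and it uses the openness of the $A_p$ condition, complex interpolation of weighted Bochner spaces and Lozanovskii's duality theorem \cite{Lo69}. It also calls on \cite{CM18} twice, to move the hypothesis to the special exponents and to move the conclusion away from them. None of these results is used below. Apart from standard functional analysis, our only input is the weighted bound for the lattice maximal operator (Theorem \ref{thm:lattice}), which \cite{LN19} uses as well.

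Our proof rests on comparing two quantities attached to a function $h$ on $\R^d\times S$:
\[
\sup_{v_1,\ldots,v_m}\nrms{h\prodj v_j^{\delta_j}}_{L^r}\qquad\text{and}\qquad\inf_{u_1,\ldots,u_m}\nrms{h\prodj u_j^{-\delta_j}}_{L^s}.
\]
Here $\delta_j=\frac1{r_j}-\frac1{s_j}$, $\frac1r=\sum_j\frac1{r_j}$ and $\frac1s=\sum_j\frac1{s_j}$. The $v_j$ and $u_j$ are positive functions in the unit balls of a Bochner space $Z_j$ and of its dual. By H\"older's inequality the norm of $h$ in $L^q(w^q;X)$ lies between the two quantities, and by the Hahn--Banach theorem they are comparable. The hypothesis \eqref{eq:hyp} bounds the supremum for the output by the infima for the inputs.

The closest earlier argument is Nieraeth's extrapolation theorem for scalar functions in quasi-Banach function spaces \cite[Theorems A and B]{Ni23}. We borrow its plan of building the weight from two iterations, one in a space and one in its dual (see also \cite{CMP11}), and carry it out on $\R^d\times S$. That paper applies Lozanovskii's theorem once to factor the inputs and once to factor the dual of the product space. We replace both steps by Lemma \ref{lem:converse}, whose proof is a single separation argument. The statement of this lemma is not new: it is a form of Lozanovskii's duality (see also \cite{Sc10}), and it belongs to the factorization theory of Maurey \cite{Ma74} and of Carbery, H\"anninen and Valdimarsson \cite{CHV23}, where convexity is used in the same spirit.

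The vector-valued result \cite[Theorem C]{Ni23} takes as its input Theorem \ref{thm:main} and a variant from \cite{Ni20} with a weaker condition on the spaces. A direct route to vector-valued bounds is given in \cite{LN22}, but it starts from sparse domination instead of \eqref{eq:hyp}. For recent related work we refer to \cite{Cao26,Sa25}.

\bigskip

The plan of the paper is the following.
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and states the facts we quote.
\item Section \ref{sec:converse} contains the separation lemma and introduces the spaces $Z_j$.
\item Section \ref{sec:main} proves the estimate for tuples of functions and deduces Theorem \ref{thm:main}.
\item Section \ref{sec:dependence} is a complement that removes the monotonicity convention.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Muckenhoupt weights}
A weight is a measurable function $w\colon\R^d\to(0,\infty)$, and $\ip{w}_Q$ is its average over a cube $Q$. The classes $A_1$, $A_t$ for $t>1$, and $RH_t$ for $t\geq1$ are defined by the finiteness of
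\[
[w]_{A_1}=\sup_Q\frac{\ip{w}_Q}{\essinf_Qw},\qquad
[w]_{A_t}=\sup_Q\ip{w}_Q\ip{w^{1-t'}}_Q^{t-1},\qquad
[w]_{RH_t}=\sup_Q\frac{\ip{w^t}_Q^{1/t}}{\ip{w}_Q}.
\]
For $0<r<p<s\leq\infty$ put $\alpha=\frac1r-\frac1p$ and $\beta=\frac1p-\frac1s$. As in \cite{Ni23}, we merge the two conditions on $w^p$ into the single characteristic
\[
[w]_{p,(r,s)}:=\sup_Q\,\ip{w^{-1/\alpha}}_Q^\alpha\ip{w^{1/\beta}}_Q^\beta .
\]
On each cube this expression is the product of $\ip{w^{-1/\alpha}}_Q^\alpha\ip{w^p}_Q^{1/p}$ and $\ip{w^{1/\beta}}_Q^\beta\ip{w^p}_Q^{-1/p}$. Both factors are at least $1$ by Jensen's inequality, so
\begin{equation}\label{eq:char}
\max\bigl\{[w^p]_{A_{p/r}},[w^p]_{RH_{(s/p)'}}\bigr\}\leq[w]_{p,(r,s)}^p\leq[w^p]_{A_{p/r}}[w^p]_{RH_{(s/p)'}}.
\end{equation}
If $u,v\in A_1$ and $W=u^{-\alpha}v^\beta$, then $\ip{W^{-1/\alpha}}_Q^\alpha\leq\ip{u}_Q^\alpha(\essinf_Qv)^{-\beta}$ and $\ip{W^{1/\beta}}_Q^\beta\leq\ip{v}_Q^\beta(\essinf_Qu)^{-\alpha}$. This gives the easy half of the Jones factorization theorem:
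\begin{equation}\label{eq:jones}
[u^{-\alpha}v^\beta]_{p,(r,s)}\leq[u]_{A_1}^\alpha[v]_{A_1}^\beta.
\end{equation}

\subsection{Banach function spaces}
Inequalities between functions, including $v>0$, are meant almost everywhere. A \emph{(quasi-)Banach function space} over a $\sigma$-finite measure space is an order ideal $X$ of measurable functions, with a monotone (quasi-)norm, that contains a strictly positive function and has the Fatou property. We put $\nrm{\xi}_X=\infty$ for $\xi\notin X$. The space $X^a$ is defined for $a>0$ by $\nrm{\xi}_{X^a}=\nrm{\abs{\xi}^{1/a}}_X^a$, and $X$ is $a$-convex (with constant one) when this is a norm. The product $X_1\cdots X_m$ carries the quasi-norm
\[
\nrm{\xi}_{X_1\cdots X_m}=\inf\Bigl\{\prodj\nrm{\xi_j}_{X_j}:\abs{\xi}=\prodj\xi_j,\ 0\leq\xi_j\in X_j\Bigr\}.
\]
If each $X_j$ is $r_j$-convex and $\frac1r=\sum_j\frac1{r_j}$, then $(X_1\cdots X_m)^r$ is a Calder\'on product of Banach function spaces, and hence is a Banach space \cite{Ca64}.

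We use the following textbook facts; see \cite[Chapter 15]{Za67}, \cite[Section 1.b]{LT79} and \cite[Section 1.3]{HNVW16}. A reflexive Banach function space $Y$ over $S$ is order continuous, so $Y^*$ is a Banach function space acting on $Y$ by integration. For $t\in(1,\infty)$ and a weight $\sigma$, the Bochner space $L^t(\sigma;Y)$ is then a reflexive Banach function space over
\[
\Omega:=\R^d\times S.
\]
Its dual with respect to the unweighted integral over $\Omega$ is $L^{t'}(\sigma^{1-t'};Y^*)$. As usual, strongly measurable functions on $\R^d$ with values in a function space over $S$ are identified with measurable functions on $\Omega$, and the formula for $\widetilde T$ is read in this sense.

\subsection{The \texorpdfstring{$\UMD$}{UMD} property}\label{sec:UMD}
A Banach space $Y$ is $\UMD$ if martingale differences in $L^2(Y)$ are unconditional. In that case $Y$ is reflexive and $Y^*$ is $\UMD$ too \cite[Chapter 4]{HNVW16}. For a measurable function $v$ on $\Omega$, let
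\[
Mv(x,y):=\sup_{Q\ni x}\,\ip{\abs{v(\cdot,y)}}_Q .
\]
We take the supremum over cubes with rational vertices, which makes $Mv$ measurable. These cubes suffice to compute $[\,\cdot\,]_{A_1}$. The next theorem is due to Bourgain \cite{Bo84} and Rubio de Francia \cite{Ru86}, and in weighted form to Garc\'ia-Cuerva, Mac\'ias and Torrea \cite{GMT93}; see also \cite{HL19}.

\begin{theorem}\label{thm:lattice}
Let $Y$ be a $\UMD$ Banach function space over $S$, let $t\in(1,\infty)$ and let $\sigma\in A_t$. Then $M$ is bounded on $L^t(\sigma;Y)$. Its norm is at most a non-decreasing function of $[\sigma]_{A_t}$ that depends only on $d$, $t$ and $Y$.
\end{theorem}

For $0<r<s\leq\infty$, the notation $X\in\UMD_{r,s}$ of \cite{LN19} means that $X$ is $r$-convex and $s$-concave and that
\[
Y:=\bigl((X^r)^*\bigr)^{(s/r)'}
\]
is a $\UMD$ Banach function space. In particular $(X^r)^*$ is a function space acting by integration. By the Fatou property it computes the $X^r$-norm of every measurable function. Since $1/(s/r)'=r(\frac1r-\frac1s)$, this reads
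\begin{equation}\label{eq:norming}
\nrm{\xi}_X=\sup\bigl\{\nrm{\xi\,\eta^{\frac1r-\frac1s}}_{L^r(S)}:\eta\geq0,\ \nrm{\eta}_Y\leq1\bigr\}.
\end{equation}

\section{A converse to H\"older's inequality}\label{sec:converse}

If $\frac1r=\frac1s+\sum_j\delta_j$ and $u_j,v_j>0$, then H\"older's inequality gives
\[
\nrms{h\prodj v_j^{\delta_j}}_{L^r}\leq\nrms{h\prodj u_j^{-\delta_j}}_{L^s}\prodj\nrm{u_jv_j}_{L^1}^{\delta_j}.
\]
The following lemma says that every uniform bound for the left-hand side arises in this way.

\begin{lemma}\label{lem:converse}
Let $Z_1,\ldots,Z_m$ be reflexive Banach function spaces over $\Omega$. Let $\delta_j>0$ and $0<r<s\leq\infty$ satisfy $\frac1r=\frac1s+\sum_j\delta_j$. Suppose that $h$ is measurable and that, for some $A<\infty$,
\[
\nrms{h\prodj v_j^{\delta_j}}_{L^r(\Omega)}\leq A\qquad\text{whenever } v_j>0 \text{ and } \nrm{v_j}_{Z_j}\leq1.
\]
Then there are $u_j>0$ with $\nrm{u_j}_{Z_j^*}\leq2$ such that
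\[
\nrms{h\prodj u_j^{-\delta_j}}_{L^s(\Omega)}\leq A.
\]
\end{lemma}

\begin{proof}
If $A=0$, then $h=0$, so we may assume that $A=1$. Put $\theta_0=r/s$ and $\theta_j=r\delta_j$, so that $\theta_0+\cdots+\theta_m=1$. Let $Z$ be the space of real-valued tuples in $Z_1\times\cdots\times Z_m$, and let $P\subseteq Z$ be the convex set of strictly positive tuples. For $v\in P$, the hypothesis and the inequality between geometric and arithmetic means give
\[
\Lambda(v):=\int_\Omega\abs{h}^r\prodj v_j^{\theta_j}\leq\prodj\nrm{v_j}_{Z_j}^{\theta_j}\leq\theta_0+\sumj\theta_j\nrm{v_j}_{Z_j}=:N(v).
\]
The function $\Lambda$ is concave on $P$, while $N$ is convex and continuous on $Z$. By the Hahn--Banach theorem, a closed hyperplane in $Z\times\R$ separates the open convex set $\{\tau>N(v)\}$ from the convex set $\{v\in P,\ \tau\leq\Lambda(v)\}$. Both sets have points over each $v\in P$, so the hyperplane is the graph of a continuous affine function
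\[
L(v)=c+\sumj\theta_j\int_\Omega g_jv_j,\qquad g_j\in Z_j^*.
\]
Thus $\Lambda\leq L$ on $P$ and $L\leq N$ on $Z$. The second inequality gives $c\leq\theta_0$ at $v=0$, and $\nrm{g_j}_{Z_j^*}\leq1$ as $v_j$ tends to infinity along rays. Choose $u_j>\abs{g_j}$ with $\nrm{u_j}_{Z_j^*}\leq2$. Then
\[
\int_\Omega\abs{h}^r\prodj v_j^{\theta_j}\leq\theta_0+\sumj\theta_j\int_\Omega u_jv_j
\]
for $v\in P$, and by monotone convergence for all measurable $v_j>0$. Take $v_j=\rho/u_j$, where $\rho>0$ and $\int_\Omega\rho=1$. We obtain
\[
\int_\Omega\Bigl(\abs{h}\prodj u_j^{-\delta_j}\Bigr)^r\rho^{1-r/s}\leq1.
\]
Here $\rho^{1-r/s}$ is an arbitrary strictly positive unit vector of $L^{(s/r)'}(\Omega)$. Such vectors compute the norm of $L^{s/r}(\Omega)$, and the lemma follows.
\end{proof}

From now on the exponents and spaces are those of Theorem \ref{thm:main}, and
\[
\delta_j:=\frac1{r_j}-\frac1{s_j},\qquad\frac1r:=\sumj\frac1{r_j},\qquad\frac1s:=\sumj\frac1{s_j},\qquad\delta:=\sumj\delta_j .
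\]
Fix the target exponents $q_j$ and the target weights $w_j$. Define $t_j\in(1,\infty)$ by
\[
\frac{\delta_j}{t_j}=\frac1{r_j}-\frac1{q_j},\qquad\text{so that}\qquad\frac{\delta_j}{t_j'}=\frac1{q_j}-\frac1{s_j}.
\]
With $Y_j:=((X_j^{r_j})^*)^{(s_j/r_j)'}$, we will apply Lemma \ref{lem:converse} to the dual pairs
\[
Z_j:=L^{t_j}\bigl(w_j^{-t_j/\delta_j};Y_j\bigr),\qquad Z_j^*=L^{t_j'}\bigl(w_j^{t_j'/\delta_j};Y_j^*\bigr).
\]

\begin{lemma}\label{lem:spaces}
The spaces $Z_j$ have the following properties.
\begin{enumerate}[(i)]
\item\label{it:M} On both $Z_j$ and $Z_j^*$, the norm of $M$ is at most a constant $K_j\geq1$ that depends only on $d$, $X_j$, the exponents and, in a non-decreasing way, on $[w_j]_{q_j,(r_j,s_j)}$.
\item\label{it:in} If $f\in L^{q_j}(w_j^{q_j};X_j)$ and $0<v\in Z_j$, then
\[
\nrm{fv^{\delta_j}}_{L^{r_j}(\Omega)}\leq\nrm{f}_{L^{q_j}(w_j^{q_j};X_j)}\nrm{v}_{Z_j}^{\delta_j}.
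\]
\item\label{it:out} If $h\colon\R^d\to X$ is strongly measurable and $0<u_j\in Z_j^*$, then
\[
\nrm{h}_{L^q(w^q;X)}\leq\nrms{h\prodj u_j^{-\delta_j}}_{L^s(\Omega)}\prodj\nrm{u_j}_{Z_j^*}^{\delta_j}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Directly from the definitions,
\[
\bigl[w_j^{-t_j/\delta_j}\bigr]_{A_{t_j}}^{\delta_j/t_j}=[w_j]_{q_j,(r_j,s_j)}=\bigl[w_j^{t_j'/\delta_j}\bigr]_{A_{t_j'}}^{\delta_j/t_j'},
\]
which is finite by \eqref{eq:char}. Hence \ref{it:M} is Theorem \ref{thm:lattice} for $Y_j$ and $Y_j^*$.

For \ref{it:in}, formula \eqref{eq:norming} shows that, for a.e.\ $x$,
\[
\nrm{f(x)v(x)^{\delta_j}}_{L^{r_j}(S)}\leq w_j(x)\nrm{f(x)}_{X_j}\cdot\bigl(w_j(x)^{-1/\delta_j}\nrm{v(x)}_{Y_j}\bigr)^{\delta_j}.
\]
Apply H\"older's inequality in $x$ with $\frac1{r_j}=\frac1{q_j}+\frac{\delta_j}{t_j}$.

For \ref{it:out}, put $b=\abs{h}\prod_ju_j^{-\delta_j}$. We may assume that $b\in L^s(\Omega)$. For a.e.\ $x$ we factor $b(x)=\prod_jb_j$ with $\prod_j\nrm{b_j}_{L^{s_j}(S)}=\nrm{b(x)}_{L^s(S)}$: take $b_j=b(x)^{s/s_j}$ if $s<\infty$, and $b_1=b(x)$, $b_2=\cdots=b_m=1$ if $s=\infty$. By \eqref{eq:norming} and H\"older's inequality on $S$,
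\[
\nrm{b_ju_j(x)^{\delta_j}}_{X_j}\leq\sup_{\nrm{\eta}_{Y_j}\leq1}\nrm{b_j}_{L^{s_j}(S)}\nrm{u_j(x)\eta}_{L^1(S)}^{\delta_j}=\nrm{b_j}_{L^{s_j}(S)}\nrm{u_j(x)}_{Y_j^*}^{\delta_j}.
\]
The functions $b_ju_j(x)^{\delta_j}$ have product $\abs{h(x)}$, so
\[
w(x)\nrm{h(x)}_X\leq\nrm{b(x)}_{L^s(S)}\prodj\bigl(w_j(x)^{1/\delta_j}\nrm{u_j(x)}_{Y_j^*}\bigr)^{\delta_j}.
\]
Apply H\"older's inequality in $x$ with $\frac1q=\frac1s+\sum_j\frac{\delta_j}{t_j'}$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Two more ingredients are needed:
\begin{itemize}
\item Rubio de Francia's iteration, which provides majorants whose sections are $A_1$ weights (Lemma \ref{lem:iteration}).
\item A consequence of the weighted hypothesis in which the exponents $p_j$ no longer appear (Lemma \ref{lem:scalar}).
\end{itemize}

\begin{lemma}\label{lem:iteration}
Let $Z$ be a Banach function space over $\Omega$ on which $M$ has norm at most $K$. For each $0<v\in Z$ there is a $V\geq v$ with $\nrm{V}_Z\leq2\nrm{v}_Z$ and $[V(\cdot,y)]_{A_1}\leq2K$ for a.e.\ $y\in S$.
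\end{lemma}

\begin{proof}
The function $V=\sum_{n\geq0}(2K)^{-n}M^nv$ satisfies $V\geq v$, $\nrm{V}_Z\leq2\nrm{v}_Z$ and $MV\leq2KV$.
\end{proof}

Fix a function $\phi\colon[1,\infty)^m\to(0,\infty)$ that is non-decreasing in each variable. We call a tuple $(h,f_1,\ldots,f_m)$ of measurable functions on $\R^d$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\nrms{h\prodj W_j}_{L^p}\leq\phi\bigl([W_1]_{p_1,(r_1,s_1)},\ldots,[W_m]_{p_m,(r_m,s_m)}\bigr)\prodj\nrm{f_jW_j}_{L^{p_j}}
\end{equation}
for all weights $W_j$ such that $[W_j]_{p_j,(r_j,s_j)}<\infty$ and $f_jW_j\in L^{p_j}$. We write $\alpha_j=\frac1{r_j}-\frac1{p_j}$ and $\beta_j=\frac1{p_j}-\frac1{s_j}$, so that $\alpha_j+\beta_j=\delta_j$.

\begin{lemma}\label{lem:scalar}
Let $(h,f_1,\ldots,f_m)$ be admissible, and let $[u_j]_{A_1},[v_j]_{A_1}\leq\kappa_j$. If $f_ju_j^{-\delta_j}\in L^{s_j}$ and $u_jv_j\in L^1$ for all $j$, then
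\[
\nrms{h\prodj v_j^{\delta_j}}_{L^r}\leq\phi\bigl(\kappa_1^{\delta_1},\ldots,\kappa_m^{\delta_m}\bigr)\prodj\nrm{f_ju_j^{-\delta_j}}_{L^{s_j}}\nrm{u_jv_j}_{L^1}^{\delta_j}.
\]
\end{lemma}

\begin{proof}
Put $W_j=u_j^{-\alpha_j}v_j^{\beta_j}$. Then $[W_j]_{p_j,(r_j,s_j)}\leq\kappa_j^{\delta_j}$ by \eqref{eq:jones}. Since $v_j^{\delta_j}=W_j(u_jv_j)^{\alpha_j}$ and $W_j=u_j^{-\delta_j}(u_jv_j)^{\beta_j}$, H\"older's inequality gives
\begin{align*}
\nrms{h\prodj v_j^{\delta_j}}_{L^r}&\leq\nrms{h\prodj W_j}_{L^p}\prodj\nrm{u_jv_j}_{L^1}^{\alpha_j},\\
\nrm{f_jW_j}_{L^{p_j}}&\leq\nrm{f_ju_j^{-\delta_j}}_{L^{s_j}}\nrm{u_jv_j}_{L^1}^{\beta_j}.
\end{align*}
Join these two estimates by \eqref{eq:adm}.
\end{proof}

We now prove the vector-valued estimate for tuples of functions.

\begin{theorem}\label{thm:tuples}
Let $h\colon\R^d\to X$ be strongly measurable and let $f_j\in L^{q_j}(w_j^{q_j};X_j)$. Suppose that $(h(\cdot,y),f_1(\cdot,y),\ldots,f_m(\cdot,y))$ is admissible for a.e.\ $y\in S$. Then, with $K_j$ as in Lemma \ref{lem:spaces},
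\[
\nrm{h}_{L^q(w^q;X)}\leq16^\delta\,\phi\bigl((2K_1)^{\delta_1},\ldots,(2K_m)^{\delta_m}\bigr)\prodj\nrm{f_j}_{L^{q_j}(w_j^{q_j};X_j)}.
\]
\end{theorem}

\begin{proof}
Write $A_j$ for the norm of $f_j$ on the right, and $B$ for the value of $\phi$ that appears there.

\textbf{Step 1: the inputs.} By Lemma \ref{lem:spaces}\ref{it:in}, we can apply Lemma \ref{lem:converse} to $f_j$, with the single space $Z_j$ and the exponents $r_j,s_j$. We enlarge the resulting function by Lemma \ref{lem:iteration} in $Z_j^*$. This yields $U_j>0$ with
\[
\nrm{f_jU_j^{-\delta_j}}_{L^{s_j}(\Omega)}\leq A_j,\qquad\nrm{U_j}_{Z_j^*}\leq4,\qquad[U_j(\cdot,y)]_{A_1}\leq2K_j\ \text{ for a.e.\ }y.
\]

\textbf{Step 2: the output.} Let $v_j>0$ with $\nrm{v_j}_{Z_j}\leq1$, and let $V_j\geq v_j$ be given by Lemma \ref{lem:iteration} in $Z_j$. Then $\nrm{U_jV_j}_{L^1(\Omega)}\leq8$. For a.e.\ $y$, Lemma \ref{lem:scalar} applies to the sections at $y$, with the weights $U_j(\cdot,y)$, $V_j(\cdot,y)$ and with $\kappa_j=2K_j$. Take the $L^r(S)$-norm of the resulting inequality and use H\"older's inequality with $\frac1r=\sum_j(\frac1{s_j}+\delta_j)$. We get
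\[
\nrms{h\prodj v_j^{\delta_j}}_{L^r(\Omega)}\leq\nrms{h\prodj V_j^{\delta_j}}_{L^r(\Omega)}\leq B\prodj\nrm{f_jU_j^{-\delta_j}}_{L^{s_j}(\Omega)}\nrm{U_jV_j}_{L^1(\Omega)}^{\delta_j}\leq8^\delta B\prodj A_j.
\]
Since the $v_j$ were arbitrary, Lemma \ref{lem:converse} provides $u_j>0$ with $\nrm{u_j}_{Z_j^*}\leq2$ and
\[
\nrms{h\prodj u_j^{-\delta_j}}_{L^s(\Omega)}\leq8^\delta B\prodj A_j .
\]
Lemma \ref{lem:spaces}\ref{it:out} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:hyp} and \eqref{eq:char}, there is one function $\phi$ for which all tuples $(T(f_1,\ldots,f_m),f_1,\ldots,f_m)$ are admissible. Theorem \ref{thm:tuples} with $h=\widetilde T(f_1,\ldots,f_m)$ therefore gives \eqref{eq:goal} for simple $f_j\in L^{q_j}(w_j^{q_j};X_j)$, with a constant of the required form. These functions are dense. Under either assumption on $T$, simple $f_j$ and $g_j$ satisfy
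\[
\bigl|\widetilde T(f_1,\ldots,f_m)-\widetilde T(g_1,\ldots,g_m)\bigr|\leq\sumj\bigl|\widetilde T(g_1,\ldots,g_{j-1},f_j-g_j,f_{j+1},\ldots,f_m)\bigr|.
\]
So $\widetilde T$ is uniformly continuous on bounded sets of simple functions. As $L^q(w^q;X)$ is complete, $\widetilde T$ and the estimate \eqref{eq:goal} extend by continuity.
\end{proof}

\section{Dependence on the weights}\label{sec:dependence}

The proof is complete under the convention of \cite{LN19} that $C$ is non-decreasing in the characteristics. That paper refers to \cite[Appendix A]{ALV19} for the reduction to this case. We give a direct argument, which needs only that the least constant $C(w_1,\ldots,w_m)$ in \eqref{eq:hyp} be finite for each tuple of weights allowed there.

In Section \ref{sec:main} the hypothesis was used only for the weights $u_j^{-\alpha_j}v_j^{\beta_j}$ of Lemma \ref{lem:scalar}, and $B$ served only as a common bound for their constants. We may therefore replace $B$ by the following supremum, with $K=2\max_jK_j$.

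\begin{proposition}
Let $T$ be $m$-linear, or $m$-sublinear with nonnegative values. Suppose that $C(w_1,\ldots,w_m)<\infty$ whenever $[w_j]_{p_j,(r_j,s_j)}<\infty$ for all $j$. Then, for every $K\geq1$,
\[
\sup\bigl\{C(u_1^{-\alpha_1}v_1^{\beta_1},\ldots,u_m^{-\alpha_m}v_m^{\beta_m}):[u_j]_{A_1},[v_j]_{A_1}\leq K\bigr\}<\infty.
\]
\end{proposition}

\begin{proof}
For $z=(u_1,v_1,\ldots,u_m,v_m)$, put $W_j=u_j^{-\alpha_j}v_j^{\beta_j}$ and $\Phi(z)=C(W_1,\ldots,W_m)$. Multiplying the components of $z$ by positive constants does not change $\Phi(z)$. So it suffices to bound $\Phi$ on $\mathcal C^{2m}$, where
\[
\mathcal C=\{v:[v]_{A_1}\leq K,\ \ip{v}_{Q_0}=1\},\qquad Q_0=[0,1)^d.
\]
For $v\in\mathcal C$ and a cube $Q\supseteq Q_0$ we have
\begin{equation}\label{eq:local}
v\geq(K\abs{Q})^{-1}\ \text{ on }Q,\qquad\ip{v}_Q\leq K.
\end{equation}
The set $\mathcal C$ is closed in the Fr\'echet space $L^1_{\mathrm{loc}}(\R^d)$, so $\mathcal C^{2m}$ is a complete metric space.

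We first check that $\Phi$ is lower semicontinuous. By density, $\Phi(z)$ is the supremum of
\[
\nrms{T(f_1,\ldots,f_m)\prodj W_j}_{L^p}\Big/\prodj\nrm{f_jW_j}_{L^{p_j}}
\]
over nonzero bounded $f_j$ of compact support. Fix such $f_j$ and a cube $Q\supseteq Q_0$ containing their supports. A convergent sequence in $\mathcal C^{2m}$ has a subsequence that converges a.e.\ and has an integrable majorant on $Q$. On $Q$ we have $W_j^{p_j}\leq(K\abs{Q})^{\alpha_jp_j}(1+v_j)$, by \eqref{eq:local} and because $\beta_jp_j\leq1$. Hence the denominators converge along this subsequence, and Fatou's lemma applies to the numerators. This proves the semicontinuity.

By Baire's theorem, $\Phi$ is bounded by some $N$ on a neighbourhood of some $z^0\in\mathcal C^{2m}$. For $z\in\mathcal C^{2m}$ and $0<\varepsilon<1$, define componentwise
\[
z^\varepsilon=\min\{z^0+\varepsilon z,\ \varepsilon^{-1}z\}.
\]
Sums and minima preserve the bound $[\,\cdot\,]_{A_1}\leq K$, so the components of $z^\varepsilon$ satisfy it. On a cube $Q\supseteq Q_0$ we have
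\[
\min\{z^0,(\varepsilon K\abs{Q})^{-1}\}\leq z^\varepsilon\leq z^0+\varepsilon z.
\]
Together with \eqref{eq:local}, this shows that $z^\varepsilon\to z^0$ in $L^1_{\mathrm{loc}}$ as $\varepsilon\to0$, uniformly in $z$. The same holds after the components of $z^\varepsilon$ are normalized to have average $1$ on $Q_0$. Thus there is an $\varepsilon$, independent of $z$, with $\Phi(z^\varepsilon)\leq N$. Finally, $\varepsilon z\leq z^\varepsilon\leq\varepsilon^{-1}z$, so passing from $z$ to $z^\varepsilon$ multiplies $W_j$ by a function with values in $[\varepsilon^{\delta_j},\varepsilon^{-\delta_j}]$. Therefore $\Phi(z)\leq\varepsilon^{-2\delta}N$.
\end{proof}

\end{document}
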